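\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[top=3cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{uremark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}

\begin{document}

\title[Equidistribution with respect to unbounded functions]{Sharp criteria for pointwise equidistribution with respect to unbounded functions}
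\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alam and Ghosh showed that almost every point on an expanding unipotent orbit in the space of rank $d$ lattices over a number field is Birkhoff generic for functions dominated by the height $\alpha$. We prove that $\alpha$ can be replaced by a non-decreasing function $\Phi(\alpha)$ if and only if $\int^\infty\Phi(R)R^{-d-1}\,\mathrm{d}R<\infty$. We then determine the largest translation invariant class of functions for which genericity holds in discrete time and is stable under exponentially small errors. It consists of the almost everywhere continuous functions for which a certain logarithmic envelope is integrable, and it contains every integrable function definable in an o-minimal structure. The logarithm cannot be weakened, even for exact orbits. In particular, genericity fails for some smooth integrable functions. The results hold for all number fields, weights and base lattices, and rest on a transference principle for arbitrary moving targets.
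\end{abstract}

\maketitle

\section{Introduction}

This paper asks which unbounded functions can be averaged along the diagonal orbits that occur in Diophantine approximation. Let $X$ be the space of unimodular lattices in $\R^d$, or its analogue over a number field, let $\mu$ be its invariant probability measure, and let $\{g_t\}$ be a weighted diagonal flow. Definitions are given in \S\ref{secmain}. The model statement follows from the ergodic theorems of Birkhoff and Moore.

\begin{theorem}\label{thmbirkhoff}
If $\varphi\in L^1(X,\mu)$, then for $\mu$-almost every $\Lambda\in X$,
\begin{equation}\label{eqgeneric}
\lim_{T\to\infty}\frac1T\int_0^T\varphi(g_t\Lambda)\ud t=\int_X\varphi\ud\mu .
\end{equation}
\end{theorem}

The approximation properties of a matrix $\vartheta$ are encoded by lattices $\Delta_\vartheta=u(\vartheta)\Delta$, with $u(\vartheta)$ unipotent. For fixed $\Delta$ these form a null set, about which Theorem~\ref{thmbirkhoff} says nothing. Shi~\cite{Shi20} proved \eqref{eqgeneric} for $\Lambda=\Delta_\vartheta$, for every $\Delta$ and almost every $\vartheta$, when $\varphi\in C_c(X)$. Counting approximates, however, requires unbounded functions. Kleinbock, Shi and Weiss~\cite{KSW17} treated functions growing no faster than the height function $\alpha$ of~\cite{EMM98} when $\Delta=\Z^d$, and asked about other lattices. Alam and Ghosh gave the following answer, over any number field.

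\begin{theorem}[{\cite[Theorem 2.3]{AG20}}]\label{thmAG}
Let $\Delta\in X$. For almost every $\vartheta$, the lattice $\Lambda=\Delta_\vartheta$ satisfies \eqref{eqgeneric} for all almost everywhere continuous $\varphi$ with $|\varphi|\ll\alpha$.
\end{theorem}

There is a wide gap between these two theorems. The function $\alpha^s$ is integrable for all $s<d$, and an integrable function may also have singularities away from the cusp. One would like to replace the bound $|\varphi|\ll\alpha$ by integrability alone. We show that this is possible for monotone functions of $\alpha$ and, in discrete time, for all tame functions, but that it is impossible for general smooth functions. We identify the missing condition and prove that it is necessary and sufficient for a stable form of genericity. As an application, we extend the spiraling theorem of~\cite{AG20} to unbounded weights and to higher moments.

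\section{Main results}\label{secmain}

We keep the notation of~\cite{AG20} where possible. Let $K$ be a number field of degree $k$, with ring of integers $\cO$ and set of Archimedean places $S$. Put $k_v=[K_v:\R]$ and $K_S=\prod_{v\in S}K_v\cong\R^k$. Fix $m,n\ge1$ and let
\[
d=m+n,\qquad G=\SL_d(K_S),\qquad \Gamma=\SL_d(\cO),\qquad X=G/\Gamma .
\]
Let $\mu$ be the $G$-invariant probability measure on $X$. We scale the standard Euclidean structure on $K_S^d$ so that $\cO^d$ has covolume one, and view $g\Gamma$ as the lattice $g\cO^d$. The \emph{height} $\alpha(\Lambda)$ is the largest reciprocal covolume of a subgroup of $\Lambda$ in its real span. It is a continuous proper function $X\to[1,\infty)$, and $\alpha(g\Lambda)\asymp\alpha(\Lambda)$ uniformly for $g$ in a compact set. It is invariant under the maximal compact subgroup $\cK\subseteq G$, a product of copies of $\mathrm{SO}(d)$ and $\mathrm{SU}(d)$.

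Fix a Riemannian metric on $G$ that is right $G$-invariant and left $\cK$-invariant, and write $\dist$ for the distance on $G$ and on $X$. If $G_r$ is the open ball of radius $r$ about the identity, then $G_rx$ is the open ball of radius $r$ about $x\in X$. For $E\subseteq X$ we write $E^{(r)}=G_rE$.

Choose positive weights $\bm a=(a_{i,v})$ and $\bm b=(b_{j,v})$ such that
\[
\sum_{i=1}^m a_{i,v}=\sum_{j=1}^n b_{j,v}\quad(v\in S),\qquad \sum_{v\in S}k_v\sum_{i=1}^m a_{i,v}=1 .
\]
The first condition says that the matrices $g_t$ below lie in $G$, and the second normalizes time. For $t\in\R$ and $\vartheta\in M=\mathrm M_{m\times n}(K_S)$ let
\[
g_t=\bigl(\diag(e^{a_{1,v}t},\dots,e^{a_{m,v}t},e^{-b_{1,v}t},\dots,e^{-b_{n,v}t})\bigr)_{v\in S},
\qquad
u(\vartheta)=\begin{pmatrix}1_m&\vartheta\\0&1_n\end{pmatrix}.
\]
Throughout, $\Delta\in X$ is arbitrary, $\Delta_\vartheta=u(\vartheta)\Delta$, and $\nu$ is Lebesgue measure on $M$. Test functions on $X$ are real valued and Borel. As in~\cite{KSW17}, we put $D^+=\{g_t\}_{t>0}$ and call $\Lambda$ \emph{$(D^+,\mathcal S)$-generic} if \eqref{eqgeneric} holds for all $\varphi\in\mathcal S$. For $F\ge0$, let $C_F(X)$ be the space of functions $\varphi$ that are continuous at $\mu$-almost every point and satisfy $|\varphi|\le CF$ for some $C$.

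\subsection{Growth in the cusp}

\begin{theorem}\label{thmgrowth}
Let $\Phi:[1,\infty)\to[0,\infty)$ be non-decreasing. If
\begin{equation}\label{eqtest}
\int_1^\infty\frac{\Phi(R)}{R^{d+1}}\ud R<\infty,
\end{equation}
then $\Delta_\vartheta$ is $(D^+,C_{\Phi\circ\alpha}(X))$-generic for almost every $\vartheta\in M$. If the integral diverges, then $\frac1T\int_0^T\Phi(\alpha(g_t\Delta_\vartheta))\ud t\to\infty$ for almost every $\vartheta$.
\end{theorem}

Theorem~\ref{thmAG} is the case $\Phi(R)=R$. One can now allow growth of order $\alpha^d/(\log\alpha)^{1+\eps}$ for $\eps>0$, and not for $\eps=0$.

Work since~\cite{KSW17} has mostly gone in other directions. Bj\"orklund and Gorodnik~\cite{BG19} proved a central limit theorem for the number of approximates, and Hughes~\cite{Hug23} obtained an error term for spiraling over number fields. These results concern Siegel transforms, which lie in $C_\alpha(X)$. Yang and Zhang~\cite{YZ23} gave a rate in \eqref{eqgeneric} for a class of bounded discontinuous functions. Solan and Wieser~\cite{SW23} and Shah and Yang~\cite{SY26} studied genericity for $C_c(X)$ on curves and on affine subspaces. We know of no earlier result that reaches the threshold \eqref{eqtest} for general weights, even over $\Q$.

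\subsection{General functions}

For a function $\varphi$ on $X$ define its \emph{logarithmic envelope}
\begin{equation}\label{eqsharp}
\varphi^\sharp(x)=\sup_{y\in X}\ \min\Bigl\{|\varphi(y)|,\ \log^+\frac1{\dist(x,y)}\Bigr\},
\end{equation}
where $\log^+(1/0)=\infty$. Thus $|\varphi(x)|\le\varphi^\sharp(x)\le\sup_{G_1x}|\varphi|$, and
\begin{equation}\label{eqlevel}
\{\varphi^\sharp>R\}=\{|\varphi|>R\}^{(e^{-R})}\qquad(R\ge0).
\end{equation}
In words, the set where $|\varphi|$ exceeds $R$ is thickened by $e^{-R}$. Let
\[
C_\sharp(X)=\{\varphi:\ \varphi\text{ is continuous at $\mu$-almost every point and }\varphi^\sharp\in L^1(X,\mu)\}.
\]
This is a vector space, since $\varphi\mapsto\varphi^\sharp$ is subadditive and monotone in $|\varphi|$. It is $G$-invariant, since each $h\in G$ acts by a Lipschitz map and so $(\varphi\circ h)^\sharp\le\varphi^\sharp\circ h+O_h(1)$.

We call a sequence $x_0,x_1,\dots$ in $X$ a \emph{shadow} of $\Lambda$ if there is $\kappa>0$ such that $\dist(x_t,g_t\Lambda)<e^{-\kappa t}$ for all large integers $t$. The orbit $x_t=g_t\Lambda$ is one example. The next theorem is our main result.

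\begin{theorem}\label{thmexact}
Let $\varphi$ be a function on $X$.
\begin{enumerate}
\item If $\varphi\in C_\sharp(X)$, then for almost every $\vartheta\in M$, every shadow $(x_t)$ of $\Delta_\vartheta$ satisfies
\[
\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\varphi(x_t)=\int_X\varphi\ud\mu .
\]
\item If $\varphi\notin C_\sharp(X)$, then there is $h\in\cK$ with the following property: for almost every $\vartheta\in M$, there is a shadow $(x_t)$ of $\Delta_\vartheta$ for which $\frac1T\sum_{t<T}\varphi(hx_t)$ has no finite limit.
\end{enumerate}
Hence $C_\sharp(X)$ is the largest $G$-invariant set of functions for which the conclusion of \textup{(i)} holds.
\end{theorem}

In particular, this largest set depends neither on the weights nor on $\Delta$. Part (ii) is in the spirit of the theorem of de Bruijn and Post~\cite{dBP68}, which characterizes Riemann integrable functions by means of equidistributed sequences. In continuous time we obtain the following criterion. Write $\bar F(x)=\int_0^1F(g_sx)\ud s$.

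\begin{theorem}\label{thmflow}
Let $F\ge0$ be locally bounded, and suppose that $(\bar F)^\sharp$ is integrable. Then $\Delta_\vartheta$ is $(D^+,C_F(X))$-generic for almost every $\vartheta\in M$. The hypothesis holds whenever $x\mapsto\sup_{G_1x}F$ is integrable.
\end{theorem}

The necessity statement in Theorem~\ref{thmexact} uses both shadows and translates. We do not claim a characterization for exact orbits. For those, we show that the logarithm in \eqref{eqsharp} is optimal. Let $\omega:(0,\infty)\to[0,\infty)$ be non-increasing and zero on $[1,\infty)$, and put $\omega(0)=\infty$. Define $\varphi^\omega$ by \eqref{eqsharp} with $\omega(\dist(x,y))$ in place of the logarithm, so that $\varphi^\omega\ge|\varphi|$.

\begin{theorem}\label{thmcounter}
Suppose that $\liminf_{r\to0}\omega(r)/\log(1/r)=0$. For every $\Delta\in X$ there is a smooth function $\varphi\ge0$ such that $\varphi$, $\varphi^\omega$ and $(\bar\varphi)^\omega$ are integrable, but for almost every $\vartheta\in M$,
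\[
\limsup_{T\to\infty}\frac1T\int_0^T\varphi(g_t\Delta_\vartheta)\ud t=\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\varphi(g_t\Delta_\vartheta)=\infty .
\]
\end{theorem}

Such examples are necessarily complicated. Call $\varphi$ \emph{tame} if its lift to some open Siegel domain (see \S\ref{secgrowth}) is definable in an o-minimal expansion of the real field~\cite{vdD98}. For example, the lift may be semialgebraic, or built from semialgebraic functions, $\exp$ and $\log$. Tame functions need not be locally bounded.

\begin{theorem}\label{thmtame}
A tame function belongs to $C_\sharp(X)$ if and only if it is integrable.
\end{theorem}

\subsection{Spiraling of approximates}

For nonzero $\bm x\in K_S^m$ let $\|\bm x\|_{\bm a}=\max_{i,v}|x_{i,v}|^{1/a_{i,v}}$, and let $\pi_{\bm a}(\bm x)$ be the point where the curve $t\mapsto(e^{a_{i,v}t}x_{i,v})$ meets the unit sphere. Define $\|\bm y\|_{\bm b}$ and $\pi_{\bm b}(\bm y)$ on $K_S^n$ in the same way. Fix Borel subsets $A$, $B$ of the two unit spheres, with boundaries of measure zero, and put
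\[
E_{T,c}=\bigl\{(\bm x,\bm y):\ 0<\|\bm x\|_{\bm a}\|\bm y\|_{\bm b}<c,\ \ 1\le\|\bm y\|_{\bm b}<e^T,\ \ \pi_{\bm a}(\bm x)\in A,\ \ \pi_{\bm b}(\bm y)\in B\bigr\}.
\]
We write $|E_{T,c}|$ for its volume. The points of $\Delta_\vartheta\cap E_{T,c}$ are the vectors $(\bm p+\vartheta\bm q,\bm q)$ coming from approximates $(\bm p,\bm q)\in\Delta$ with the prescribed quality, size and directions.

\begin{theorem}\label{thmspiral}
Let $c>0$.
\begin{enumerate}
\item If $\psi:(0,c)\to[0,\infty)$ is non-increasing and integrable, then for almost every $\vartheta$,
\[
\lim_{T\to\infty}\frac1T\sum_{(\bm x,\bm y)\in\Delta_\vartheta\cap E_{T,c}}\psi\bigl(\|\bm x\|_{\bm a}\|\bm y\|_{\bm b}\bigr)=|E_{1,1}|\int_0^c\psi(r)\ud r .
\]
\item If $0<s<d$, then for almost every $\vartheta$,
\[
\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\#\bigl(\Delta_\vartheta\cap(E_{t+1,c}\smallsetminus E_{t,c})\bigr)^s=\int_X\#(\Lambda\cap E_{1,c})^s\ud\mu(\Lambda)<\infty .
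\]
\end{enumerate}
\end{theorem}

Taking $\psi=1$, or $s=1$, gives the spiraling theorem~\cite[Theorem 2.4]{AG20}.

\subsection{A transference principle}

The method of~\cite{APT16,AG20} moves $\Delta_\vartheta$ to a $\mu$-typical lattice by a small block lower triangular matrix. For equal weights the two orbits stay close, and that method would also give Theorem~\ref{thmgrowth}. For unequal weights the orbits can separate exponentially. We compare with $\mu$ in a different way, and use neither Theorem~\ref{thmAG} nor Shi's theorem.

Fix a basis of the Lie algebra of $G$. Let $\|f\|_\ell$ be the largest supremum norm of a derivative of $f$ of order at most $\ell$ along this basis, and let $C_b^\infty(X)$ be the space of smooth functions for which all these norms are finite. We call a probability measure $\sigma$ on $X$ \emph{exponentially mixing} if there are $\delta>0$ and $\ell\ge1$ such that
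\begin{equation}\label{eqmixing}
\int_Xf_0(x)f(g_tx)\ud\sigma(x)=\sigma(f_0)\,\mu(f)+O\bigl(e^{-\delta t}\|f_0\|_\ell\|f\|_\ell\bigr)
\end{equation}
for all $t\ge0$ and $f_0,f\in C_b^\infty(X)$. We call $\sigma$ \emph{exponentially equidistributing} if this holds for $f_0=1$.

\begin{theorem}\label{thmtransfer}
Let $\sigma_1$ be exponentially mixing and $\sigma_2$ exponentially equidistributing. There is $\kappa_0\in(0,1]$ with the following property. Let $A_1,A_2,\dots$ be arbitrary subsets of $X$, and put
\[
W_\kappa=\{x\in X:\ \dist(g_tx,A_t)<e^{-\kappa t}\text{ for infinitely many integers }t\ge1\}.
\]
If $0<\kappa\le\kappa_0$ and $\sigma_2(W_{2\kappa})>0$, then $\sigma_1(W_\kappa)=1$.
\end{theorem}

No regularity is asked of the targets. We may therefore take $A_t$ to be the set of points with a bad ergodic average, and transfer Birkhoff's theorem itself. The passage between almost sure statements and series over geometric blocks is modelled on Prokhorov's criterion for the strong law for independent variables. Treating comparable and widely separated times by different arguments is familiar from work on Khintchine's theorem on fractals~\cite{KL23,BHZ25}. The measures we need are supplied by the following proposition.

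\begin{proposition}\label{propmixing}
The measure $\mu$ is exponentially mixing. So is the image $\sigma_\chi$ of $\chi\ud\nu$ under $\vartheta\mapsto\Delta_\vartheta$, for every probability density $\chi\in C_c^\infty(M)$.
\end{proposition}

Estimates of this kind are known~\cite{KM12,KSW17,Shi21}. We include a proof, following Kleinbock and Margulis~\cite{KM12}, in order to have the exact form \eqref{eqmixing} over number fields. A property that holds $\sigma_\chi$-almost everywhere for every $\chi$ holds at $\Delta_\vartheta$ for almost every $\vartheta$.

\begin{uremark}
We prove Theorems~\ref{thmgrowth}, \ref{thmexact}(i), \ref{thmflow} and~\ref{thmspiral} for almost every point of an arbitrary exponentially equidistributing measure. Suppose that $K=\Q$, $n=1$ and the weights are equal. B\'enard, He and Zhang~\cite[Theorem 1.2]{BHZ25} show that the image under $\vartheta\mapsto\Delta_\vartheta$ of a self-similar measure on $\R^m$, not supported on an affine hyperplane, is exponentially equidistributing. So those four results also hold for such measures, for instance on the middle-thirds Cantor set.
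\end{uremark}

\section{Proof of Theorem~\ref{thmtransfer}}

Fix $L\ge1$ with $\|\mathrm{Ad}(g_t)\|\le e^{L|t|}$ for all $t$. Then
\begin{equation}\label{eqlip}
\dist(g_tx,g_ty)\le e^{L|t|}\dist(x,y),\qquad \|f\circ g_t\|_\ell\ll e^{L\ell|t|}\|f\|_\ell .
\end{equation}
Normalize Haar measure on $G$ so that it induces $\mu$. For $0<r\le1$ fix a smooth probability density $\rho_r$ on $G$, supported in $G_{r/2}$, whose derivatives of order $j$ are $O_j(r^{-j-\dim G})$. For any $E\subseteq X$, the convolution $f=\rho_r*\one_{E^{(r/2)}}$ lies in $C_b^\infty(X)$ and satisfies
\begin{equation}\label{eqsmooth}
\one_E\le f\le\one_{E^{(r)}},\qquad\|f\|_\ell\ll_\ell r^{-\ell},
\end{equation}
with a constant independent of $E$. We also need a standard form of the Borel--Cantelli lemma.

\begin{lemma}\label{lemBC}
Let $Z_j$ be random variables with values in $[0,1]$, and put $m_p=\sum_{j\le p}\mathbb EZ_j$. If $m_p\to\infty$ and $\operatorname{Var}(\sum_{j\le p}Z_j)\ll1+m_p$, then $\sum_jZ_j=\infty$ almost surely.
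\end{lemma}

\begin{proof}
By Chebyshev's inequality, $\sum_jZ_j\le m_p/2$ has probability $O(1/m_p)$ as $p\to\infty$.
\end{proof}

We now prove the theorem. Choose $\delta$ and $\ell$ that work for both measures, and let $\kappa_0=\min\{1,\delta/(4\ell)\}$. Given $\kappa\le\kappa_0$, choose $\eta>0$ with $(L+\kappa)\eta<\kappa$. Put $N_j=(1+\eta)^j$ and $r_j=e^{-2\kappa N_j}$, let $I_j$ be the set of integers in $[N_j,N_{j+1})$, and define
\[
E_j=\bigcup_{t\in I_j}g_{N_j-t}\bigl(A_t^{(e^{-2\kappa t})}\bigr).
\]
Let $f_j$ be given by \eqref{eqsmooth} for $E_j$ and $r_j$, so that $\|f_j\|_\ell\ll e^{\delta N_j/2}$. Put $Z_j=f_j\circ g_{N_j}$.

If $x\in W_{2\kappa}$, then $Z_j(x)=1$ for infinitely many $j$. If $Z_j(x)>0$ and $j$ is large, then by \eqref{eqlip} some $t\in I_j$ satisfies
\[
\dist(g_tx,A_t)<e^{-2\kappa t}+e^{L\eta N_j}r_j\le2e^{(L\eta-2\kappa)N_j}<e^{-\kappa(1+\eta)N_j}\le e^{-\kappa t}.
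\]
Consequently
\begin{equation}\label{eqsandwich}
W_{2\kappa}\subseteq\Bigl\{\sum\nolimits_jZ_j=\infty\Bigr\}\subseteq W_\kappa .
\end{equation}
Both $\sigma_1(Z_j)$ and $\sigma_2(Z_j)$ equal $\mu(f_j)+O(e^{-\delta N_j/2})$. If $\sigma_2(W_{2\kappa})>0$, then \eqref{eqsandwich} gives $\sum_j\sigma_2(Z_j)=\infty$, and hence $\sum_j\sigma_1(Z_j)=\infty$.

For $i<j$, apply \eqref{eqmixing} to $\sigma_1$ with $f_0=Z_i$, $f=f_j$ and $t=N_j$. Using \eqref{eqlip}, we get
\[
|\sigma_1(Z_iZ_j)-\sigma_1(Z_i)\sigma_1(Z_j)|\ll e^{(L\ell+\delta/2)N_i-\delta N_j/2}.
\]
There is a constant $J$ such that the right side is at most $e^{-\delta N_j/4}$ when $j-i\ge J$. These covariances have a finite sum. When $|j-i|<J$, the covariance is at most $\sigma_1(Z_i)$. So Lemma~\ref{lemBC} applies, and \eqref{eqsandwich} gives $\sigma_1(W_\kappa)=1$. \qed

\section{Proof of Proposition~\ref{propmixing}}\label{secmixing}

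Let $\pi$ be the representation of $G$ on the space $L^2_0(X)$ of functions of mean zero. It has a strong spectral gap: its restriction to each simple factor of $G$ has no almost invariant vectors. For $d\ge3$ this follows from property (T) and Moore's theorem, and for $d=2$ from the bounds towards the Ramanujan conjecture; see the introduction of~\cite{KS09}. We use two standard consequences.
\begin{itemize}
\item[(S1)] The estimate \eqref{eqmixing} holds for $\sigma=\mu$, with $\{g_t\}$ replaced by any nontrivial one-parameter group of positive diagonal matrices in $G$; see~\cite[\S2.4]{KM96}.
\item[(S2)] For some $q\ge1$, the tensor power $\pi^{\otimes2q}$ is weakly contained in the regular representation $\lambda_G$; see~\cite{CHH88,Nev98}.
\end{itemize}
The first assertion of the proposition is contained in (S1). For the second we need non-divergence. Let $\mathcal D\subseteq G$ be the set of positive diagonal matrices whose first $m$ entries are at least $1$ and whose last $n$ entries are at most $1$, at every place. Let $\mathcal H\subseteq G$ be the group of matrices whose upper right $m\times n$ block is zero. Multiplication is a diffeomorphism from $\mathcal H\times u(M)$ onto a dense open subset of $G$.

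\begin{lemma}\label{lemnondiv}
Let $B\subseteq M$ be a ball. There is $\gamma\in(0,1]$ such that, for all $g\in\mathcal D$ and $0<r\le1$,
\[
\nu\{\vartheta\in B:\ w\mapsto wg\Delta_\vartheta\text{ is not injective on }G_r\}\ll_{B,\Delta}r^\gamma .
\]
\end{lemma}

\begin{proof}
The complexification of the real exterior algebra of $K_S^d$ is $V=(\bigwedge\C^d)^{\otimes k}$. It is a representation of $\SL_d(\C)^k$, in which $G$ is Zariski dense. Give $V$ the maximum norm in the standard basis $e_{I_1}\otimes\dots\otimes e_{I_k}$. Write $[m]=\{1,\dots,m\}$, and call a basis vector \emph{good} if each $I_j$ contains $[m]$ or is contained in it. Let $\pr$ be the coordinate projection onto the span of the good vectors. Every $g\in\mathcal D$ has eigenvalue at least $1$ on each good vector, because its determinant is $1$ at each place. Hence $\|gz\|\ge\|\pr z\|$ for all $z\in V$.

A basis vector is good exactly when $\#(I_j\cap[m])=\min\{\#I_j,m\}$ for all $j$. The group $\mathcal H$ preserves $\#I_j$ and does not increase $\#(I_j\cap[m])$, so it preserves $\ker\pr$. Suppose that $\pr(u(\vartheta)z)=0$ for all $\vartheta\in B$, and hence for all $\vartheta\in M$. Then $\pr(wz)=0$ for all $w\in\mathcal Hu(M)$, and by density for all $w\in\SL_d(\C)^k$. Signed permutation matrices move any basis vector to a good one, so $z=0$. Thus $z\mapsto\sup_{\vartheta\in B}\|\pr(u(\vartheta)z)\|$ is a norm, and
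\[
\sup_{\vartheta\in B}\|gu(\vartheta)z\|\gg_B\|z\|\qquad(g\in\mathcal D,\ z\in V).
\]

It follows that, for every nonzero subgroup $\Lambda'\subseteq\Delta$, the supremum over $B$ of the covolume of $gu(\vartheta)\Lambda'$ is bounded below in terms of $B$ and $\Delta$ alone. The coordinates of $gu(\vartheta)z$ are polynomials of bounded degree in the real coordinates of $\vartheta$. Under these two conditions, the non-divergence theorem~\cite[Theorem 5.2]{KM98} states that the set of $\vartheta\in B$ for which $g\Delta_\vartheta$ has a nonzero vector shorter than $\eps$ has measure $O_{B,\Delta}(\eps^{\gamma'})$. Here $\gamma'>0$ depends only on the dimensions.

Finally, let $\Lambda\in X$ have no nonzero vector shorter than $\eps\le1$. By Minkowski's second theorem it has $dk$ independent vectors of length $O(\eps^{1-dk})$. If $w\in G_{2r}$ fixes $\Lambda$, then $w-1$ maps these to lattice vectors of length $O(r\eps^{1-dk})$. This forces $w=1$ when $r\le c\eps^{dk}$, for a small constant $c$. The lemma follows.
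\end{proof}

Let $z_s=(\diag(e^{s/m}1_m,e^{-s/n}1_n))_{v\in S}$. If $\eps_0$ is the smallest weight and $s=\eps_0t$, then $g_t=z_sg$ with $g\in\mathcal D$. Let $0<r\le r_0$, where $r_0$ is a small constant. Each $w\in G_r$ can be written as $w=p\,u(\xi)$, where $p\in\mathcal H$ is within $O(r)$ of the identity and $\|\xi\|\ll r$. Let $\tau_r$ be the distribution of $\xi$ when $w$ has density $\rho_r$. Since $z_spz_{-s}$ is also within $O(r)$ of the identity, we have for every $y\in X$
\[
\int_Mf(z_su(\xi)y)\ud\tau_r(\xi)=\int_G\rho_r(w)f(z_swy)\ud w+O(r\|f\|_1).
\]
Suppose that $w\mapsto wy$ is injective on $G_r$. Then $wy\mapsto\rho_r(w)$ defines a smooth probability density on $X$ whose norm $\|\cdot\|_\ell$ is $O(r^{-C})$, where $C=\ell+\dim G$. By (S1) for $\{z_s\}$, there is $\delta_0>0$ such that
\begin{equation}\label{eqlocal}
\int_Mf(z_su(\xi)y)\ud\tau_r(\xi)=\mu(f)+O\bigl((r+r^{-C}e^{-\delta_0s})\|f\|_\ell\bigr).
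\end{equation}

Put $\chi_0(\vartheta)=\chi(\vartheta)f_0(\Delta_\vartheta)$. This function is supported in a fixed ball, and its supremum and Lipschitz constant are $O(\|f_0\|_1)$. We have $z_su(\xi)g\Delta_\vartheta=g_t\Delta_{\vartheta+\xi'}$, where $u(\xi')=g^{-1}u(\xi)g$. Since $g\in\mathcal D$, we have $\|\xi'\|\le\|\xi\|$. Translating $\vartheta$ by $\xi'$ gives
\[
\int\chi_0(\vartheta)f(g_t\Delta_\vartheta)\ud\nu(\vartheta)=\iint\chi_0(\vartheta)f(z_su(\xi)g\Delta_\vartheta)\ud\tau_r(\xi)\ud\nu(\vartheta)+O(r\|f_0\|_1\|f\|_0).
\]
Apply \eqref{eqlocal} with $y=g\Delta_\vartheta$ outside the exceptional set of Lemma~\ref{lemnondiv}. The right side becomes
\[
\sigma_\chi(f_0)\mu(f)+O\bigl((r^\gamma+r^{-C}e^{-\delta_0\eps_0t})\|f_0\|_1\|f\|_\ell\bigr).
\]
The choice $r=r_0e^{-\delta_0\eps_0t/(2C)}$ proves \eqref{eqmixing}. \qed

\section{Proof of Theorem~\ref{thmexact}}

For a function $\varphi$ put
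\[
\varphi_r(x)=\sup_{G_rx}\varphi,\qquad\varphi^*=\inf_{r>0}\varphi_r,\qquad\varphi_*=-(-\varphi)^* .
\]
These functions are semicontinuous, and $\varphi$ is continuous at $x$ exactly when $\varphi^*(x)=\varphi_*(x)$. The definition \eqref{eqsharp} gives
\begin{equation}\label{eqkey}
|\varphi(y)|\le\varphi^\sharp(x)\qquad\text{whenever }\dist(x,y)<e^{-\varphi^\sharp(x)}.
\end{equation}
In particular $|\varphi^*|\le\varphi^\sharp$.

\begin{proposition}\label{propupper}
Let $\sigma$ be exponentially equidistributing, and let $\varphi^\sharp$ be integrable. For $\sigma$-almost every $x$, every shadow $(x_t)$ of $x$ satisfies
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\varphi(x_t)\le\int_X\varphi^*\ud\mu,
\]
and along some shadow of $x$ the averages converge to $\int_X\varphi^*\ud\mu$.
\end{proposition}

\begin{proof}
Write $I=\int\varphi^*\ud\mu$. Say that $x$ has property $P_\kappa$ if there is $t_0$ such that $\varphi_{e^{-\kappa t}}(g_tx)$ is finite for $t\ge t_0$ and
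\[
\lim_{T\to\infty}\frac1T\sum_{t_0\le t<T}\varphi_{e^{-\kappa t}}(g_tx)=I .
\]
It suffices to show that, for each small $\kappa>0$, $\sigma$-almost every point has property $P_\kappa$. The first assertion then follows by letting $\kappa$ tend to zero along a sequence. For the second, choose $x_t$ within $e^{-\kappa t}$ of $g_tx$ with $\varphi(x_t)\ge\varphi_{e^{-\kappa t}}(g_tx)-1/t$.

\smallskip
\emph{Step 1: the measure $\mu$.} Let $\kappa>0$. The map $g_1$ is ergodic by (S1). By Birkhoff's theorem, $\varphi^\sharp(g_tx)=o(t)$ for $\mu$-almost every $x$. For such $x$ and any fixed $r>0$, \eqref{eqkey} shows that for all large $t$,
\[
\varphi^*(g_tx)\le\varphi_{e^{-\kappa t}}(g_tx)\le\min\{\varphi_r,\varphi^\sharp\}(g_tx).
\]
The functions $\min\{\varphi_r,\varphi^\sharp\}$ are integrable and decrease to $\varphi^*$ as $r\to0$. Apply Birkhoff's theorem to $\varphi^*$ and to a sequence of these functions. It shows that $\mu$-almost every point has property $P_\kappa$.

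\smallskip
\emph{Step 2: transfer to $\sigma$.} Let $\kappa_0$ be given by Theorem~\ref{thmtransfer} for $\sigma_1=\mu$ and $\sigma_2=\sigma$. Put $\eta=\kappa_0/(2L)$, and let $0<\kappa\le\kappa_0/8$. Define the block averages
\[
B_\kappa(N,H,y)=\frac1H\sum_{s=0}^{H-1}\varphi_{e^{-\kappa(N+s)}}(g_sy),
\]
where $H$ always denotes a positive integer in $[\eta N/2,\eta N]$. If $x$ has property $P_{\kappa'}$ for some $\kappa'$, then $B_{\kappa'}(N,H,g_Nx)\to I$ as $N\to\infty$, uniformly in $H$. Fix $\eps>0$ and take the targets
\[
A_N=\{y\in X:\ |B_\kappa(N,H,y)-I|>\eps\text{ for some }H\}.
\]

Suppose that $\dist(g_Nx,y)<e^{-\kappa_0N}$. Let $0\le s<\eta N$ and $r=e^{-\kappa(N+s)}$. By \eqref{eqlip},
\[
\dist(g_{N+s}x,g_sy)<e^{-\kappa_0N/2}\le r^2 .
\]
For large $N$ this gives $G_{r^2}\,g_{N+s}x\subseteq G_r\,g_sy\subseteq G_{\sqrt r}\,g_{N+s}x$. Therefore
\[
B_{2\kappa}(N,H,g_Nx)\le B_\kappa(N,H,y)\le B_{\kappa/2}(N,H,g_Nx).
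\]
So a point with properties $P_{2\kappa}$ and $P_{\kappa/2}$ does not lie in $W_{\kappa_0}$. Step 1 gives $\mu(W_{\kappa_0})=0$, and Theorem~\ref{thmtransfer} then gives $\sigma(W_{2\kappa_0})=0$. In particular, for $\sigma$-almost every $x$ we have $g_Nx\notin A_N$ for all large $N$.

Fix such an $x$. The terms $\varphi_{e^{-\kappa t}}(g_tx)$ are finite from some $t_0$ on. Put
\[
R(T)=\sum_{t_0\le t<T}\bigl(\varphi_{e^{-\kappa t}}(g_tx)-I\bigr).
\]
For large $T$, the integer $N=\lceil T/(1+\eta)\rceil$ satisfies $T-N\in[\eta N/2,\eta N]$. Hence $|R(T)|\le|R(N)|+\eps(T-N)$. Iterating, we obtain $|R(T)|\le\eps T+O_{x,\eps}(1)$. Letting $\eps$ tend to zero along a sequence proves $P_\kappa$.
\end{proof}

For the converse we need a Borel--Cantelli lemma for arbitrary targets. Visits to a target can come in long clusters, and we break these up by a random rotation. The correlation estimate below uses Nevo's spectral transfer argument~\cite{Nev98}.

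\begin{lemma}\label{lemrotate}
Let $A_t\subseteq X$ be Borel sets with $\sum_{t\ge1}\mu(A_t)=\infty$. For almost every $(h,x)\in\cK\times X$, we have $hg_tx\in A_t$ for infinitely many $t$.
\end{lemma}

\begin{proof}
Let $\beta_t$ be the distribution of $hg_th^{-1}$ for Haar-random $h\in\cK$. For real unit vectors $f_1,f_2\in L^2_0(X)$, Jensen's inequality and (S2) give
\begin{equation}\label{eqnevo}
\Bigl(\int|\langle\pi(g)f_1,f_2\rangle|\ud\beta_t(g)\Bigr)^{2q}\le\bigl\langle\pi^{\otimes2q}(\beta_t)f_1^{\otimes2q},f_2^{\otimes2q}\bigr\rangle\le\|\lambda_G(\beta_t)\| .
\end{equation}
Let $P\subseteq G$ be the upper triangular subgroup. Let $\tau$ be the quasi-regular representation on $L^2(G/P)$, realized with the $\cK$-invariant probability measure. Herz's majorization principle~\cite{Her70} gives $\|\lambda_G(\beta_t)\|\le\|\tau(\beta_t)\|$. Since $\cK$ is transitive on $G/P$,
\[
\tau(\beta_t)\one=\int_{\cK}\tau(h)\tau(g_t)\one\ud h=\Xi(g_t)\one,
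\]
where $\Xi(g)=\langle\tau(g)\one,\one\rangle$ is the Harish-Chandra function. The same identity holds for the adjoint $\tau(\beta_{-t})$. As $\tau(\beta_t)$ preserves positivity, its norm is at most $\Xi(g_t)$ on $L^\infty$ and on $L^1$, hence on $L^2$. Moreover, $\Xi(g_t)$ decays exponentially in $|t|$.

Now let $Z_t(h,x)=\one_{A_t}(hg_tx)$, which has mean $\mu(A_t)$. The substitution $y=hg_sx$ turns $Z_sZ_t$ into $\one_{A_s}(y)\one_{A_t}(hg_{t-s}h^{-1}y)$. So by \eqref{eqnevo} there is $c>0$ with
\[
|\operatorname{Cov}(Z_s,Z_t)|\ll e^{-c|t-s|}\sqrt{\mu(A_s)\mu(A_t)}\le e^{-c|t-s|}\bigl(\mu(A_s)+\mu(A_t)\bigr).
\]
Lemma~\ref{lemBC} finishes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmexact}(i)}
If $\varphi\in C_\sharp(X)$, then $\varphi^*=\varphi_*=\varphi$ almost everywhere. Apply Proposition~\ref{propupper} to $\varphi$ and $-\varphi$, with $\sigma=\sigma_\chi$. \qed

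\subsection*{Proof of Theorem~\ref{thmexact}(ii)}
Suppose first that $\varphi^\sharp$ is not integrable. The sets $A_t=\{\varphi^\sharp>t\}$ then satisfy $\sum_t\mu(A_t)=\infty$. By Lemma~\ref{lemrotate}, there is $h\in\cK$ such that $g_tx\in h^{-1}A_t$ infinitely often for $\mu$-almost every $x$. Apply Theorem~\ref{thmtransfer} to these targets, this time with $\sigma_1=\sigma_\chi$ and $\sigma_2=\mu$. For $\sigma_\chi$-almost every $x$, we get $\dist(g_tx,h^{-1}A_t)<e^{-\kappa_0t}$ for infinitely many $t$. For each such $t$, since $h$ is an isometry, \eqref{eqlevel} provides $x_t$ with
\[
|\varphi(hx_t)|>t,\qquad\dist(x_t,g_tx)<e^{-\kappa_0t}+e^{-t}.
\]
Put $x_t=g_tx$ for all other $t$. This is a shadow of $x$. The averages of $\varphi(hx_t)$ have no finite limit, since a finite limit would force $\varphi(hx_t)=o(t)$.

Suppose now that $\varphi^\sharp$ is integrable, but that $\varphi$ is discontinuous on a set of positive measure. Then $\int\varphi_*\ud\mu<\int\varphi^*\ud\mu$. By Proposition~\ref{propupper} for $\pm\varphi$, $\sigma_\chi$-almost every point has two shadows along which the averages converge to these two numbers. Following them alternately, for sufficiently long stretches, gives a shadow along which the averages do not converge. So $h=1$ works. \qed

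\section{Proof of Theorems~\ref{thmgrowth}, \ref{thmflow} and~\ref{thmcounter}}\label{secgrowth}

We first estimate the distribution of $\alpha$. Let $\mathcal A_c$ be the set of matrices $a=\diag(e^{s_1},\dots,e^{s_d})$, the same at every place, with $\sum s_i=0$ and $s_i<s_{i+1}+c$. Let $P^0$ be the group of upper triangular $p\in G$ with $\prod_v|p_{ii,v}|^{k_v}=1$ for all $i$. By an \emph{open Siegel domain} we mean a set
\[
\mathfrak F=\cK\,\mathcal A_c\,\Omega\,\mathcal C
\]
that projects onto $X$, where $\Omega\subseteq P^0$ is open, relatively compact and semialgebraic, and $\mathcal C\subseteq\SL_d(K)$ is finite. By reduction theory~\cite[\S\S13, 15]{Bor69}, such domains exist and the fibres of $\mathfrak F\to X$ have bounded cardinality.

Let $g=hap\gamma\in\mathfrak F$ be written in this form. The element $apa^{-1}$ stays in a compact set, and $\gamma\cO^d$ is commensurable with $\cO^d$. Hence
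\begin{equation}\label{eqsiegel}
\alpha(g\Gamma)\asymp\alpha(a\cO^d)\asymp\prod_{i=1}^d\max\{1,e^{-ks_i}\},\qquad\text{and so}\quad\|g\|,\ \|g^{-1}\|\ll\alpha(g\Gamma).
\end{equation}

\begin{lemma}\label{lemtail}
For $R\ge1$ we have $\mu\{\alpha>R\}\asymp R^{-d}$.
\end{lemma}

\begin{proof}
Use the coordinates $y_j=-k(s_1+\dots+s_j)$, with $y_0=y_d=0$. In these coordinates the density of Haar measure is proportional to
\[
\prod_{i<j}e^{k(s_i-s_j)}=e^{-2(y_1+\dots+y_{d-1})}.
\]
The set $\mathcal A_c$ is a translate of $\mathcal A_0$, which corresponds to the cone $\mathcal Y$ of strictly concave sequences $(y_j)$. On this cone the product in \eqref{eqsiegel} equals $e^{\max_jy_j}$. It therefore suffices to show that the integral of the density over $\{y\in\mathcal Y:\max_jy_j>\log R\}$ is comparable to $R^{-d}$.

For $1\le p<d$ let $w^p_j=\min\{j/p,(d-j)/(d-p)\}$. This sequence is concave and $\sum_jw_j^p=d/2$. If $y\in\mathcal Y$, then $y_j\ge y_pw^p_j$ for all $j$. Integrating the density over the variables $y_j$ with $j\ne p$ therefore gives $O(e^{-dy_p})$. Integrating over $y_p>\log R$ and summing over $p$ gives the upper bound. For the lower bound, the region contains $\mathcal Y+(\log R)w^1$, and the integral over this set is $R^{-d}$ times the integral over $\mathcal Y$.
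\end{proof}

\subsection*{Proof of Theorem~\ref{thmflow}}
Let $\sigma$ be exponentially equidistributing, and put $\mu_{T,x}=\frac1T\int_0^T\delta_{g_tx}\ud t$. If $f\in C_c(X)$, then $\bar f$ is bounded and continuous. Apply Proposition~\ref{propupper} to $\pm\bar f$, for $f$ in a countable uniformly dense subset of $C_c(X)$. It follows that
\begin{equation}\label{eqweak}
\mu_{T,x}\to\mu\quad\text{weakly, for $\sigma$-almost every }x .
\end{equation}
By the portmanteau theorem, for such $x$ we have $\mu_{T,x}(f)\to\mu(f)$ for every bounded $f$ that is continuous $\mu$-almost everywhere.

For a positive integer $R$ let $\psi_R=\overline{F\one_{\{\alpha>R\}}}$. Then $0\le\psi_R^*\le\psi_R^\sharp\le(\bar F)^\sharp$. Also, $\psi_R^*$ vanishes on any given compact set once $R$ is large. So $\int\psi_R^*\ud\mu\to0$ by dominated convergence. Proposition~\ref{propupper} for the functions $\psi_R$ gives
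\begin{equation}\label{eqUI}
\lim_{R\to\infty}\limsup_{T\to\infty}\int_{\{\alpha>R\}}F\ud\mu_{T,x}=0\quad\text{for $\sigma$-almost every }x .
\end{equation}
Note also that $\int F\ud\mu=\int\bar F\ud\mu<\infty$.

Let $x$ satisfy \eqref{eqweak} and \eqref{eqUI}, and let $\varphi\in C_F(X)$. Choose $\theta\in C_c(X)$ with $\one_{\{\alpha\le R\}}\le\theta\le1$. Then $\theta\varphi$ is bounded, so $\mu_{T,x}(\theta\varphi)\to\mu(\theta\varphi)$. The remainder $(1-\theta)\varphi$ is bounded by a multiple of $F\one_{\{\alpha>R\}}$. Letting $R\to\infty$, we obtain $\mu_{T,x}(\varphi)\to\mu(\varphi)$.

For the last assertion, cover $\{g_sw:0\le s\le1,\ w\in G_1\}$ by finitely many sets $G_1h_i$. Then $(\bar F)^\sharp(x)\le\sup_{G_1x}\bar F\le\sum_i\sup_{G_1h_ix}F$, which is integrable. \qed

\subsection*{Proof of Theorem~\ref{thmgrowth}}
For any $b>1$, condition \eqref{eqtest} is equivalent to $\sum_j\Phi(b^j)b^{-dj}<\infty$. If it holds, then $\Phi(C\alpha)$ is integrable for every $C\ge1$, by Lemma~\ref{lemtail}. Since $\sup_{G_1x}\Phi\circ\alpha\le\Phi(C\alpha(x))$ for some $C$, Theorem~\ref{thmflow} applies.

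Suppose that \eqref{eqtest} fails. By Lemma~\ref{lemtail}, we can choose $b$ so large that $\mu\{b^j<\alpha\le b^{j+1}\}\gg b^{-dj}$. Then $\sup_j\Phi(b^j)\one_{\{\alpha>b^j\}}$ is a non-negative lower semicontinuous minorant of $\Phi\circ\alpha$ with infinite integral. By \eqref{eqweak}, its averages tend to infinity. \qed

\subsection*{Proof of Theorem~\ref{thmcounter}}
The idea is to put $\varphi$ on a very thin neighbourhood of the orbits, at about the greatest height they reach by time $T$. Let $N=\dim G$. For an integer $T\ge2$ put
\[
r(T)=e^{-3LNT},\qquad V_T=\{g_t\Delta_\vartheta:\ -1\le t\le T,\ \|\vartheta\|\le T\}.
\]
The parameter set has diameter $O(T)$ and dimension $1+kmn\le N-1$, and the parametrization has Lipschitz constant $O(e^{LT})$. So, with $r=r(T)$, the set $V_T$ is covered by $O((Te^{LT}/r)^{N-1})$ balls of radius $r$. Hence
\begin{equation}\label{eqthin}
\mu\bigl(V_T^{(2e^Lr)}\bigr)\ll r\,e^{2LNT}\le e^{-T}.
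\end{equation}
Since $\omega$ is monotone, the hypothesis gives $\liminf_T\omega(r(T))/T=0$. Choose integers $T_j\ge2$ with $T_{j+1}\ge2T_j$ and $\sum_j\omega(r_j)/T_j<\infty$, where $r_j=r(T_j)$.

Let $A_t=\{\alpha>T_j^{1/d}\}$ if $T_j/2\le t<T_j$, and $A_t=\varnothing$ for all other $t$. By Lemma~\ref{lemtail}, $\sum_t\mu(A_t)=\infty$. These sets are $\cK$-invariant, so Lemma~\ref{lemrotate} shows that $g_tx\in A_t$ infinitely often for $\mu$-almost every $x$. By Theorem~\ref{thmtransfer}, for almost every $\vartheta$ we have $\dist(g_t\Delta_\vartheta,A_t)<1$ infinitely often. Put
\[
Y_j=V_{T_j}\cap\{\alpha\ge c_1T_j^{1/d}\},
\]
with $c_1>0$ a small constant. Then for almost every $\vartheta$ there are infinitely many $j$ for which some integer $0\le t<T_j$ satisfies $g_s\Delta_\vartheta\in Y_j$ for all $s\in[t,t+1]$.

Let $f_j$ be given by \eqref{eqsmooth} for $Y_j$ and $r_j$, and put $\varphi=\sum_jT_j^2f_j$. The sum is locally finite, so $\varphi$ is smooth. For $\vartheta$ and $j$ as above, both averages at time $T_j$ are at least $T_j$.

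It remains to check integrability. Let $f$ be either $f_j$ or $\bar f_j$. Then $0\le f\le1$, and $f$ vanishes outside $V_{T_j}^{(e^Lr_j)}\cap\{\alpha\ge c_2T_j^{1/d}\}$. Therefore
\[
(T_j^2f)^\omega\le T_j^2\,\one_{V_{T_j}^{(2e^Lr_j)}}+\omega(r_j)\,\one_{\{\alpha\ge c_3T_j^{1/d}\}},
\]
where $c_2,c_3>0$ are constants. By \eqref{eqthin} and Lemma~\ref{lemtail}, the integral of the right side is $O(T_j^2e^{-T_j}+\omega(r_j)/T_j)$, which is summable in $j$. The operation $f\mapsto f^\omega$ is countably subadditive, so $\varphi^\omega$ and $(\bar\varphi)^\omega$ are integrable. \qed

\section{Proof of Theorems~\ref{thmtame} and~\ref{thmspiral}}

\subsection*{Proof of Theorem~\ref{thmtame}}
Functions in $C_\sharp(X)$ are integrable. Conversely, let $\varphi$ be integrable, with definable lift to $\mathfrak F$, and let $N=\dim G$. We use two facts from o-minimal geometry.

First, by cell decomposition~\cite{vdD98}, the lift is continuous outside a set of dimension less than $N$. For the same reason, the boundaries $Z_R$ in $\mathfrak F$ of the sets $\{g\in\mathfrak F:|\varphi(g\Gamma)|>R\}$ form a definable family of sets of dimension less than $N$. Second, for such a family, the part of $Z_R$ in a Euclidean ball of radius $\rho$ can be covered by $O((\rho/\eps)^{N-1})$ Euclidean balls of radius $\eps\le\rho$, uniformly in $R$; see~\cite[Chapter 5]{YC04}.

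Let $E=\{|\varphi|>R\}$, let $r>0$ be small, and let $\rho\ge1$. Since $\mathfrak F$ is open, each point of $\partial E\cap\{\alpha\le\rho\}$ lifts to a point $g\in Z_R$. By \eqref{eqsiegel}, $\|g\|,\|g^{-1}\|\ll\rho$. Two such lifts at Euclidean distance $O(r/\rho)$ are at Riemannian distance $O(r)$. So $\partial E\cap\{\alpha\le\rho\}$ is covered by $O((\rho^2/r)^{N-1})$ balls of radius $O(r)$ in $X$. Balls are connected, so $E^{(r)}\smallsetminus E\subseteq(\partial E)^{(r)}$. Together with Lemma~\ref{lemtail}, this gives
\[
\mu(E^{(r)}\smallsetminus E)\ll r\rho^{2N}+\rho^{-d}.
\]
Take $r=e^{-R}$ and $\rho=r^{-1/(4N)}$, with $R$ large. By \eqref{eqlevel}, there is $c>0$ such that
\[
\mu\{\varphi^\sharp>R\}\le\mu\{|\varphi|>R\}+O(e^{-cR}).
\]
Integrating in $R$ shows that $\varphi^\sharp$ is integrable. \qed

\subsection*{Proof of Theorem~\ref{thmspiral}}
For a Borel function $f\ge0$ on $K_S^d$, put $\widehat f(\Lambda)=\sum_{\bm z\in\Lambda\smallsetminus\{0\}}f(\bm z)$. The mean value formula of Siegel and Weil~\cite{Wei46} states that $\int_X\widehat f\ud\mu=\int_{K_S^d}f$. In particular, almost every lattice has no nonzero vector in a given null set. So if $f$ is finite, has bounded support and is continuous almost everywhere, then $\widehat f$ is continuous almost everywhere.

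For (i), extend $\psi$ by zero to $[c,\infty)$. Let $f(\bm x,\bm y)=\psi(\|\bm x\|_{\bm a}\|\bm y\|_{\bm b})$ on $E_{1,c}$, and $f=0$ elsewhere. The set $E_{1,c}$ is bounded and has boundary of measure zero, so $\widehat f$ is continuous almost everywhere. We claim that $(\widehat f)^\sharp$ is integrable.

Let $Q$ be a compact set containing $G_1E_{1,c}$, and let $\bm z=(\bm x,\bm y)\in Q$ with $\bm x\ne0$. The weights are at most $1$, so the coordinate realizing $\|\bm x\|_{\bm a}$ has absolute value at least $\min\{1,\|\bm x\|_{\bm a}\}$. Hence there is a constant $c_0\in(0,1)$ with the following property: if $\dist(w,1)<c_0\min\{1,\|\bm x\|_{\bm a}\}$, then $w\bm z=(\bm x',\bm y')$ satisfies $\|\bm x'\|_{\bm a}\ge\|\bm x\|_{\bm a}/2$. In that case $f(w\bm z)\le\psi(\|\bm x\|_{\bm a}/2)$. It follows that for all $w\in G$ and all $\bm z$,
\[
\min\Bigl\{f(w\bm z),\log^+\frac1{\dist(w,1)}\Bigr\}\le f_1(\bm z):=\one_Q(\bm z)\Bigl(\psi\bigl(\tfrac12\|\bm x\|_{\bm a}\bigr)+\log\frac1{c_0}+\log^+\frac1{\|\bm x\|_{\bm a}}\Bigr),
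\]
where $f_1=\infty$ on $Q\cap\{\bm x=0\}$. Summing over the nonzero vectors of a lattice gives $(\widehat f)^\sharp\le\widehat{f_1}$. The volume of $\{\|\bm x\|_{\bm a}<r\}$ is proportional to $r$, so $f_1$ is integrable. This proves the claim, and $\widehat f\in C_\sharp(X)$.

The flow preserves $\|\bm x\|_{\bm a}\|\bm y\|_{\bm b}$ and both directions, and multiplies $\|\bm y\|_{\bm b}$ by $e^{-t}$. So for integer $T$ the sum in (i) equals $\sum_{t<T}\widehat f(g_t\Delta_\vartheta)$. By Theorem~\ref{thmexact}(i) and monotonicity of the sum in $T$, the limit exists and equals $\int f$. Rescaling $\bm x$ with the weights $\bm a$ shows that $|E_{1,r}|=r|E_{1,1}|$. Hence $\int f=|E_{1,1}|\int_0^c\psi$.

For (ii), let $\varphi(\Lambda)=\#(\Lambda\cap E_{1,c})^s$, which is continuous almost everywhere. The number of points of $\Lambda$ in a fixed bounded set is $O(\alpha(\Lambda))$, by~\cite[Lemma 5.1]{KSW17}. Hence $\varphi^\sharp\ll\alpha^s$, which is integrable for $s<d$ by Lemma~\ref{lemtail}. Theorem~\ref{thmexact}(i) applies again. \qed

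\begin{thebibliography}{EMM98}

\bibitem[AG20]{AG20}
M.~Alam and A.~Ghosh.
\newblock Equidistribution on homogeneous spaces and the distribution of approximates in Diophantine approximation.
\newblock {\em Trans. Amer. Math. Soc.}, 373:3357--3374, 2020. arXiv:1902.06530.

\bibitem[APT16]{APT16}
J.~S. Athreya, A.~Parrish, and J.~Tseng.
\newblock Ergodic theory and Diophantine approximation for translation surfaces and linear forms.
\newblock {\em Nonlinearity}, 29:2173--2190, 2016.

\bibitem[BG19]{BG19}
M.~Bj\"orklund and A.~Gorodnik.
\newblock Central limit theorems for Diophantine approximants.
\newblock {\em Math. Ann.}, 374:1371--1437, 2019.

\bibitem[BHZ25]{BHZ25}
T.~B\'enard, W.~He, and H.~Zhang.
\newblock Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$.
\newblock Preprint, arXiv:2508.09076, 2025.

\bibitem[Bor69]{Bor69}
A.~Borel.
\newblock {\em Introduction aux groupes arithm\'etiques}.
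\newblock Hermann, Paris, 1969.

\bibitem[CHH88]{CHH88}
M.~Cowling, U.~Haagerup, and R.~Howe.
\newblock Almost $L^2$ matrix coefficients.
\newblock {\em J. Reine Angew. Math.}, 387:97--110, 1988.

\bibitem[dBP68]{dBP68}
N.~G. de~Bruijn and K.~A. Post.
\newblock A remark on uniformly distributed sequences and Riemann integrability.
\newblock {\em Indag. Math.}, 30:149--150, 1968.

\bibitem[EMM98]{EMM98}
A.~Eskin, G.~A. Margulis, and S.~Mozes.
\newblock Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture.
\newblock {\em Ann. of Math.}, 147:93--141, 1998.

\bibitem[Her70]{Her70}
C.~Herz.
\newblock Sur le ph\'enom\`ene de Kunze--Stein.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 271:491--493, 1970.

\bibitem[Hug23]{Hug23}
N.~Hughes.
\newblock Mean values over lattices in number fields and effective Diophantine approximation.
\newblock Preprint, arXiv:2306.02499, 2023.

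\bibitem[KL23]{KL23}
O.~Khalil and M.~Luethi.
\newblock Random walks, spectral gaps, and Khintchine's theorem on fractals.
\newblock {\em Invent. Math.}, 232:713--831, 2023.

\bibitem[KM96]{KM96}
D.~Kleinbock and G.~A. Margulis.
\newblock Bounded orbits of nonquasiunipotent flows on homogeneous spaces.
\newblock {\em Amer. Math. Soc. Transl. Ser. 2}, 171:141--172, 1996.

\bibitem[KM98]{KM98}
D.~Kleinbock and G.~A. Margulis.
\newblock Flows on homogeneous spaces and Diophantine approximation on manifolds.
\newblock {\em Ann. of Math.}, 148:339--360, 1998.

\bibitem[KM12]{KM12}
D.~Kleinbock and G.~A. Margulis.
\newblock On effective equidistribution of expanding translates of certain orbits in the space of lattices.
\newblock In {\em Number theory, analysis and geometry}, pages 385--396. Springer, 2012.

\bibitem[KS09]{KS09}
D.~Kelmer and P.~Sarnak.
\newblock Strong spectral gaps for compact quotients of products of $\mathrm{PSL}(2,\R)$.
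\newblock {\em J. Eur. Math. Soc.}, 11:283--313, 2009.

\bibitem[KSW17]{KSW17}
D.~Kleinbock, R.~Shi, and B.~Weiss.
\newblock Pointwise equidistribution with an error rate and with respect to unbounded functions.
\newblock {\em Math. Ann.}, 367:857--879, 2017.

\bibitem[Nev98]{Nev98}
A.~Nevo.
\newblock Spectral transfer and pointwise ergodic theorems for semi-simple Kazhdan groups.
\newblock {\em Math. Res. Lett.}, 5:305--325, 1998.

\bibitem[Shi20]{Shi20}
R.~Shi.
\newblock Pointwise equidistribution for one parameter diagonalizable group action on homogeneous space.
\newblock {\em Trans. Amer. Math. Soc.}, 373:4189--4221, 2020.

\bibitem[Shi21]{Shi21}
R.~Shi.
\newblock Expanding cone and applications to homogeneous dynamics.
\newblock {\em Int. Math. Res. Not.}, pages 7060--7095, 2021.

\bibitem[SW23]{SW23}
O.~N. Solan and A.~Wieser.
\newblock Birkhoff generic points on curves in horospheres.
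\newblock Preprint, arXiv:2301.10671, 2023.

\bibitem[SY26]{SY26}
N.~A. Shah and P.~Yang.
\newblock Birkhoff genericity on affine subspaces in horospheres.
\newblock Preprint, arXiv:2606.08199, 2026.

\bibitem[vdD98]{vdD98}
L.~van~den Dries.
\newblock {\em Tame topology and o-minimal structures}.
\newblock Cambridge University Press, 1998.

\bibitem[Wei46]{Wei46}
A.~Weil.
\newblock Sur quelques r\'esultats de Siegel.
\newblock {\em Summa Brasil. Math.}, 1:21--39, 1946.

\bibitem[YC04]{YC04}
Y.~Yomdin and G.~Comte.
\newblock {\em Tame geometry with application in smooth analysis}.
\newblock Lecture Notes in Mathematics 1834. Springer, 2004.

\bibitem[YZ23]{YZ23}
B.~Yang and H.~Zhang.
\newblock Pointwise equidistribution for almost smooth functions with an error rate and weighted L\'evy--Khintchin theorem.
\newblock Preprint, arXiv:2310.06632, 2023.

\end{thebibliography}

\end{document}
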